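# One passive measurement determines both the potential and the source of a random Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the time-harmonic Schrödinger equation in $\mathbb R^3$ with an unknown potential and an unknown Gaussian random source. We prove that one realisation of the passive far-field pattern almost surely determines both the potential and the entire sample of the source. This holds for every smooth potential with sufficient polynomial decay, and the exceptional null set does not depend on the potential. The competing source may be any compactly supported distribution. The true source may be arbitrarily small and lie inside the potential. We require only that its amplitude vanish to at most finite order along some arc on the boundary of the convex hull of its support. For white noise we also give a reconstruction formula.

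## 1. Introduction

### 1.1. Statement of the main results

This paper concerns the waves emitted by a source $f$ in a potential $V$, when neither is known. At wavenumber $k>0$ the wave field solves

$$(-\Delta-k^2+V(x))u=f\quad\text{in }\mathbb R^3,\qquad \lim_{r\to\infty}r(\partial_ru-iku)=0,\quad r=|x|.\tag{1.1}$$

The potential belongs to the class $\mathcal V$ of real smooth functions for which there is $\rho>3$ such that

$$|\partial^\beta V(x)|\le C_\beta(1+|x|)^{-\rho-|\beta|}\quad\text{for all }\beta.\tag{1.2}$$

The source belongs to the space $\mathcal E'$ of compactly supported distributions. For large $k$, problem (1.1) has a unique solution, and

$$u(x)=\frac{e^{ik|x|}}{|x|}\big(u^\infty_{V,f}(\hat x,k)+o(1)\big),\qquad \hat x=x/|x|.$$

The far-field pattern $u^\infty_{V,f}$ is a *passive* measurement, since no incident wave is used.

**Definition 1.1.** A *random source* on a probability space $(\Omega,\mathcal F,\mathbb P)$ is a field $f=\sigma(h+X)$ with the following properties.

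1. $X$ is a real centred generalised Gaussian field that is microlocally isotropic [5, 18]. That is, its covariance operator $\mathfrak C$ is a classical pseudodifferential operator with principal symbol $\mu(x)|\xi|^{-m}$. We assume $0\le m<3$.
2. The amplitude $\sigma\ge0$ is bounded, measurable and compactly supported, and $\mu>0$ on $\operatorname{supp}\sigma$.
3. The function $h$ is deterministic, real, bounded and measurable.

White noise is an example with $m=0$. The function $\sigma^2\mu$ plays the role of the rough strength of $f$.

Call a point $x_0$ on the boundary of the convex hull of $\operatorname{supp}\sigma$ an *edge point* if $\sigma$ does not vanish there to infinite order, that is, if

$$\limsup_{\varepsilon\to0}\ \varepsilon^{-A}\int_{B(x_0,\varepsilon)}\sigma\,dx>0\quad\text{for some }A.$$

Our one hypothesis on the amplitude is:

**(E)** *The closure of the set of edge points contains a connected set with more than one point.*

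The inverse problem is to recover $(V,f(\omega))$ from $u^\infty_{V,f(\omega)}$ for one fixed $\omega$.

**Theorem 1.1.** *Let $f$ be a random source satisfying* (E). *There is an event $\Omega_0$ of probability one with the following property. If $\omega\in\Omega_0$, $V_1,V_2\in\mathcal V$, $f_2\in\mathcal E'$, and*

$$u^\infty_{V_1,f(\omega)}(\hat x,k)=u^\infty_{V_2,f_2}(\hat x,k)\quad\text{for all }\hat x\in\mathbb S^2\text{ and all large }k,$$

*then $V_2=V_1$ and $f_2=f(\omega)$.*

**Remark 1.1.** The event $\Omega_0$ is chosen before the potentials. Hence $V_1$, $V_2$ and $f_2$ may depend on $\omega$ in any way. No smallness, sign or genericity condition is imposed on the potentials, and the supports may be in any relative position. The observer need not know $m$, $\mu$, $\sigma$ or $h$.

**Remark 1.2.** Let $D$ be a bounded domain that is convex or has $C^2$ boundary. Then (E) holds if $\sigma=0$ outside $D$ and $\sigma\ge c\operatorname{dist}(\cdot,\partial D)^\alpha$ in $D$, for some $c>0$ and $\alpha\ge0$. In the $C^2$ case, use the boundary points near a point of $\overline D$ farthest from the origin. Thus the theorem covers noise confined to an arbitrarily small ball, with a strength of class $C^N$ for any finite $N$.

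**Remark 1.3.** Condition (E) fails if $\sigma\in C_c^\infty$. The theorem therefore does not cover the infinitely smooth strengths considered in [21], and we do not know whether its conclusion holds for them. We also ask for more derivatives of $V$ than [21] does, and we prove no stability estimate.

### 1.2. Discussion of the results and related literature

Recovery from a single realisation of a microlocally isotropic field goes back to Lassas, Päivärinta and Saksman [18] and was developed by Caro, Helin and Lassas [5]. They probe a random potential with known waves. Helin, Lassas, Oksanen and Saksala [10] recover a metric from one realisation of a space-time white noise with known statistics. Müller and Hohage [23] recover a potential from the covariance of the field on two surfaces, which is an average over all realisations. Alberti, Sanna and Santacesaria [2] show that one known random input identifies a coefficient within a finite-dimensional class.

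The deterministic problem of finding both a source and a medium from one passive measurement arises in photoacoustic tomography [22]. It has been solved under structural conditions. These include harmonicity [16], monotonicity [15], piecewise constant speeds [14], and special dependence on the coordinates [6, 7]. There are also results in one dimension [8] and, under spectral assumptions, on closed manifolds [9].

The closest works are three papers on (1.1) itself.

1. Li, Liu and Ma [19] recover the variance of a white noise source from one passive realisation. They use active measurements for the potential.
2. In [20] the same authors allow both terms to be random. They recover the rough strength of the source when the convex hulls of the two supports are separated.
3. Liu and Ma [21], our starting point, remove the separation for deterministic potentials and $2<m<3$. They recover the rough strength, and suggest adding active measurements to obtain the potential.

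In all three, the passive data yield one statistic of the source. Theorem 1.1 shows that under (E) they determine both unknowns completely.

The main obstacle is the following. High-frequency waves travel along the lines that meet the source. If the source lies inside the potential, the integrals of $V$ over these lines pose the interior problem of tomography, whose solution is not unique [24]. We combine the high-frequency asymptotics with an exact statement about supports:

- Equal data force the supports of the two sources to have the same convex hull.
- Equal data also force $f_2=f_1+Pf_1$ modulo a smooth function, where $P$ is a pseudodifferential operator of order $-1$. Its principal symbol is the half-line transform of $V_1-V_2$.
- The operator $P$ is nonlocal, so it spreads the roughness of $f_1$ across the edge. But $f_2$ must vanish there. This forces the symbol to vanish at the edge points, and that determines the potential.

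The first step is a support theorem of the type proved by Helgason [11] for the Radon transform and by Sá Barreto [25] for radiation fields. We include a proof suited to our setting. The last step uses the Fourier identity behind Tuy's cone-beam formula [27]. Edges of a source have been exploited in a different way by Blåsten [4].

Section 2 treats the random model and the direct problem. Section 3 contains the three asymptotic estimates. Section 4 gives a deterministic uniqueness theorem and the reconstruction formula, and proves Theorem 1.1.

## 2. The direct problem

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $L^2_s=\langle x\rangle^{-s}L^2$ and $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. Once a point $x_0$ is fixed, we put

$$q^\varepsilon(x)=q\Big(\frac{x-x_0}{\varepsilon}\Big).$$

Let $\mathcal H_L$ be the Hilbert space with norm $\|\langle z\rangle^Lq\|_{H^2(\mathbb R^3)}$.

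We use the standard symbol classes $S^d=S^d_{1,0}$ [12, §18.1] and quantise on the right. Thus the operator $P$ with symbol $p$ and its transpose are given by

$$\widehat{Pf}(\xi)=\langle f,e^{-iy\cdot\xi}p(y,\xi)\rangle,\qquad P^t\varphi(y)=(2\pi)^{-3}\int e^{-iy\cdot\xi}p(y,\xi)\hat\varphi(-\xi)\,d\xi.$$

### 2.1. Random model and preliminaries

Only the restriction of $X$ to a neighbourhood of $\operatorname{supp}\sigma$ matters. We may therefore assume that the kernel of $\mathfrak C$ is compactly supported. Put

$$\|g\|_*^2=(2\pi)^{-3}\int|\xi|^{-m}|\hat g(\xi)|^2\,d\xi.$$

For real $g$ this equals $\int g^2$ if $m=0$, and $c_m\iint|x-y|^{m-3}g(x)g(y)\,dx\,dy$ with $c_m>0$ if $0<m<3$.

**Lemma 2.1.** *Let $x_0\in\operatorname{supp}\sigma$, and let $g,g_1$ be real, bounded and compactly supported.*

(a) *If $|g|\le g_1$, then $\|g\|_*\le\|g_1\|_*$.*

(b) *If $g\ge0$ is supported in $\overline{B(x_0,r)}$, then $\int g\le Cr^{(3-m)/2}\|g\|_*$.*

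(c) *If $\phi\in C_c^\infty$, then $\|\phi^\varepsilon g\|_*\le C_\phi\|g\|_*$ for all $\varepsilon>0$.*

(d) *We have $\mathbb E\,X(g)^2\le C\|g\|_*^2$. There are $c,r_0>0$ such that $\mathbb E\,X(g)^2\ge c\|g\|_*^2$ whenever $g$ is supported in $\overline{B(x_0,r_0)}$.*

*Proof.* Parts (a) and (b) follow from the formulas for $\|g\|_*$ just given. For (c), a test function is a multiplier of $\dot H^s(\mathbb R^3)$ when $|s|<3/2$, and the multiplier norm is invariant under translations and dilations.

The upper bound in (d) holds because $\mathfrak C$ maps $H^{-m/2}$ to $H^{m/2}$. Now let $g$ be supported in $\overline{B(x_0,r)}$ with $r$ small. Gårding's inequality and the bound $\sup_{|\xi|\le1}|\hat g|\le C\|g\|_{H^{-4}}$ give

$$\langle\mathfrak Cg,g\rangle\ge c\|g\|_*^2-C\|g\|_{H^{-4}}^2.$$

Let $\chi\in C_c^\infty$ equal $1$ on the unit ball. By scaling,

$$|\langle g,\phi\rangle|\le\|g\|_*\|\chi^r\phi\|_{\dot H^{m/2}}\le Cr^{(3-m)/2}\|g\|_*\|\phi\|_{C^2}.$$

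Since $H^4\subset C^2$, the negative term above is absorbed for small $r$. ∎

The source is defined by $\langle f,g\rangle=\int\sigma hg+X(\sigma g)$. Multiplication by $\sigma$ is a Hilbert–Schmidt operator from $H^2$ to $L^2$. Hence $f$ has a real $H^{-2}$-valued version supported in $\operatorname{supp}\sigma$, and we fix this version.

### 2.2. Distorted plane waves and the far-field pattern

For $\operatorname{Im}k\ge0$ and $\theta\in\mathbb S^2$ put $\Phi_k(z)=e^{ik|z|}/(4\pi|z|)$ and

$$G_{k,\theta}g(x)=\int\Phi_k(z)e^{-ik\theta\cdot z}g(x+z)\,dz,\qquad b_V(x,\xi)=-\frac i2\int_0^\infty V(x+t\xi)\,dt.$$

The function $b_V$ is smooth for $\xi\ne0$ and homogeneous of degree $-1$ in $\xi$. The next lemma is a form of the classical geometrical optics expansion.

**Lemma 2.2.** *Let $V\in\mathcal V$. There is $k_0$ such that, for $k\in\Pi=\{\operatorname{Im}k\ge0,\ |k|\ge k_0\}$, the equation*

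$$a=-G_{k,\theta}(V+Va)$$

*has a unique solution $a=a_V(\cdot,k,\theta)\in L^2_{-5/4}$. For every compact set $K$ and every $N$:*

(i) *The map $k\mapsto a_V(\cdot,k,\theta)\in C^N(K)$ is continuous on $\Pi$, holomorphic in its interior, and $O(|k|^{-1})$ uniformly in $\theta$.*

(ii) *For $k>0$, regard $a_V$ as a function of $x$ and $\xi=k\theta$. Then $a_V-b_V$ satisfies the estimates of $S^{-5/4}$ on $K\times\{|\xi|\ge k_0\}$.*

*Proof.* The kernel of $G=G_{k,\theta}$ is dominated by $|x-y|^{-1}$, which is Hilbert–Schmidt from $L^2_{5/4}$ to $L^2_{-5/4}$. So $G$ is a bounded continuous family of operators between these spaces, holomorphic for $\operatorname{Im}k>0$. For real $k$ its norm is $O(|k|^{-1})$ by Agmon's estimate [1]. The Phragmén–Lindelöf principle, applied to $(k+i)G$, extends this bound to $\operatorname{Im}k\ge0$. By (1.2), $V\in L^2_{5/4}$, and $V$ maps $L^2_{-5/4}$ to $L^2_{5/4}$. Hence the Neumann series for $a_V$ converges for large $|k|$.

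To estimate derivatives, let $\gamma x=\lambda Ox+y$ be a similarity near the identity, and put $V_\gamma=\lambda^2V\circ\gamma$. A change of variables gives

$$a_V(\gamma x,k/\lambda,O\theta)=a_{V_\gamma}(x,k,\theta).\tag{2.1}$$

By (1.2), the map $\gamma\mapsto V_\gamma$ is smooth with values in $\langle x\rangle^{-\rho}L^\infty$. The $j$-th term of the Neumann series is $j$-linear in $V_\gamma$ and has norm at most $(C/|k|)^j$. Thus all $\gamma$-derivatives of $a_{V_\gamma}$ are $O(|k|^{-1})$ in $L^2_{-5/4}$, and those of $a_{V_\gamma}+GV_\gamma$ are $O(|k|^{-2})$.

Derivatives along translations are $x$-derivatives. By Sobolev embedding the same bounds therefore hold in $C^N(K)$, which gives (i). Rotations and dilations act transitively on $\{\xi\neq0\}$. So (2.1) also gives $a_V\in S^{-1}$ and $a_V+GV\in S^{-2}$, locally in $x$.

To evaluate $GV$, use the parabolic coordinates $s=|z|-\theta\cdot z$ and $t=|z|+\theta\cdot z$. Then

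$$z=\tfrac12(t-s)\theta+\sqrt{st}\,e(\vartheta),\qquad \frac{dz}{|z|}=\tfrac12\,ds\,dt\,d\vartheta,$$

where $e(\vartheta)$ runs over the unit circle orthogonal to $\theta$. Consequently

$$GV(x)=\int_0^\infty e^{iks}\Theta(s)\,ds,\qquad \Theta(s)=\frac1{8\pi}\int_0^\infty\!\!\int_0^{2\pi}V(x+z)\,d\vartheta\,dt.$$

Here $\Theta(0)=\frac12\int_0^\infty V(x+t\theta)\,dt$. Differentiating and using (1.2), we find $|\Theta^{(j)}(s)|\le Cs^{1/2-j}(1+s)^{-2}$ for $j=1,2$ and $x\in K$. Integrate by parts once, split the remaining integral at $s=1/k$, and integrate by parts again on $s>1/k$. This gives $GV=-b_V+O(k^{-3/2})$.

Thus $k(a_V-b_V)(x,k\eta)$, for $\frac12\le|\eta|\le2$, is bounded in every $C^N$ and is $O(k^{-1/2})$ in $C^0$. By interpolation it is $O(k^{-1/4})$ in every $C^N$. This proves (ii). ∎

The function $\psi_V=e^{-ik\theta\cdot x}(1+a_V)$ satisfies $\psi_V=e^{-ik\theta\cdot x}-\Phi_k*(V\psi_V)$. In particular it is a smooth solution of $(-\Delta-k^2+V)\psi_V=0$.

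Let $(-\Delta-k^2+V)u=f\in\mathcal E'$, and let $\chi\in C_c^\infty$ equal $1$ near $\operatorname{supp}f$. Put $\tilde u=(1-\chi)u$ and $\tilde f=(-\Delta-k^2+V)\tilde u\in C_c^\infty$. We call $u$ *outgoing* if

$$\tilde u=\Phi_k*(\tilde f-V\tilde u),\qquad|\tilde u(x)|\le Ce^{-\operatorname{Im}k\,|x|}\langle x\rangle^{-1}.$$

For large real $k$ this is the usual integral form of (1.1). It is solved by a Neumann series as above, after an elliptic parametrix has removed the singularities of $f$.

**Lemma 2.3** (reciprocity). *If $k\in\Pi$ and $u$ is outgoing, then*

$$\lim_{r\to\infty}4\pi re^{-ikr}u(r\theta)=\langle f,\psi_V(\cdot,k,\theta)\rangle.$$

*In particular $4\pi u^\infty_{V,f}(\theta,k)=\langle f,\psi_V(\cdot,k,\theta)\rangle$ for real $k\ge k_0$.*

*Proof.* The function $g=\tilde f-V\tilde u$ is $O(e^{-\operatorname{Im}k|y|}\langle y\rangle^{-4})$. In the integral for $re^{-ikr}(\Phi_k*g)(r\theta)$, the region $|y-r\theta|<r/2$ contributes $O(1/r)$. Dominated convergence applies elsewhere, so the limit is $\int e^{-ik\theta\cdot y}g\,dy$.

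Insert $e^{-ik\theta\cdot y}=\psi_V+\Phi_k*(V\psi_V)$. The double integral converges absolutely, so the limit equals

$$\langle g,\psi_V\rangle+\langle\tilde u,V\psi_V\rangle=\langle\tilde f,\psi_V\rangle.$$

Finally, $f-\tilde f=(-\Delta-k^2+V)(\chi u)$ annihilates $\psi_V$. ∎

We say that two pairs $(V_1,f_1),(V_2,f_2)\in\mathcal V\times\mathcal E'$ *have the same data* if their far-field patterns agree for all directions and all large $k$.

**Lemma 2.4.** *Let two pairs have the same data, and put $W=V_1-V_2$. Let $\chi\in C_c^\infty$ equal $1$ near both supports. Then $f_2-f_1-Pf_1$ is smooth, for an operator $P$ with symbol $p\in S^{-1}$ such that $p-\chi b_W\in S^{-5/4}$ on $\{|\xi|\ge1\}$.*

*Proof.* Let $\zeta(\xi)$ be smooth, equal to $0$ on a large ball and to $1$ near infinity. Let $B_V$ be the operator with symbol $\chi(y)\zeta(\xi)a_V(y,\xi)$. By Lemma 2.3,

$$\big((I+B_{V_j})f_j\big)^{\wedge}(k\theta)=4\pi u^\infty_{V_j,f_j}(\theta,k)\quad\text{for large }k.\tag{2.2}$$

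Hence $(I+B_{V_1})f_1-(I+B_{V_2})f_2$ is a Schwartz function. The elliptic operator $I+B_{V_2}$ has a parametrix that equals $I-B_{V_2}$ modulo order $-2$. Applying it gives the claim, with $P=B_{V_1}-B_{V_2}$ modulo order $-2$. ∎

## 3. Three asymptotic estimates

### 3.1. Asymptotics at imaginary wavenumbers

We use the following form of Tataru's unique continuation theorem [26]; see also [13]. Suppose that $V(x)$ is smooth, and that a smooth solution of $(\partial_t^2-\Delta+V)w=0$ vanishes on $(-T,T)\times\mathcal O$ with $\mathcal O$ open. Then $w$ vanishes wherever $|t|+\operatorname{dist}(x,\mathcal O)<T$.

**Proposition 3.1.** *If $(V_1,f_1)$ and $(V_2,f_2)$ have the same data, then every closed ball containing $\operatorname{supp}f_1$ contains $\operatorname{supp}f_2$. Consequently the two supports have the same convex hull.*

*Proof.* After a translation, the ball is $\{|x|\le R_1\}$ with $R_1>0$. Suppose that

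$$R=\max\{|x|:x\in\operatorname{supp}f_2\}>R_1.$$

Write $V=V_2$. Below, $\tau$ is large, $\eta>0$ is arbitrary, and $\|\cdot\|$ is the norm of $L^2(\mathbb S^2)$.

*Step 1: two bounds.* The functions $\langle f_j,\psi_{V_j}(\cdot,k,\theta)\rangle$ are holomorphic in $k$, continuous up to the real axis, and equal on a half-line. They therefore agree at $k=i\tau$. Denote their common value there by $4\pi U^\infty(\theta)$. The support of $f_1$ and Lemma 2.2(i) give

$$\|U^\infty\|\le C_\eta e^{(R_1+\eta)\tau}.\tag{3.1}$$

Let $w$ solve $(\partial_t^2-\Delta+V)w=0$ with $w(0)=0$ and $\partial_tw(0)=f_2$. It is odd in $t$ and supported in $|x|\le R+|t|$. Moreover $\|w(t)\|_{H^{-N}}\le Ce^{C|t|}$ for some $N$. Its Laplace transform $u=\int_0^\infty e^{-\tau t}w(t)\,dt$ solves $(-\Delta+\tau^2+V)u=f_2$.

For fixed $r>R$, the norm of $u$ in $H^{-N}(|x|>r)$ is $O(e^{-\tau(r-R)})$. Elliptic regularity improves this to $H^2$, at the cost of a power of $\tau$ and an arbitrarily small increase of $r$. So $u$ tends to zero at infinity. With $r_1=R+1$ and $U(r)=r\,u(r\,\cdot)\in L^2(\mathbb S^2)$, we also get

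$$e^{\tau r_1}\|U(r_1)\|\le C_\eta e^{(R+\eta)\tau}.\tag{3.2}$$

For large $\tau$, the function $e^{-\tau r}r^{-1}(2-r^{-1})$ is a supersolution of $-\Delta+\tau^2+V$ in $r\ge1$. The maximum principle gives $|u|\le C_\tau e^{-\tau r}/r$ for $r\ge r_1$. Hence $u$ is outgoing, and $e^{\tau r}U(r)\to U^\infty$ by Lemma 2.3.

*Step 2: from the far field to the near field.* We split low and high angular frequencies, as in proofs of backward uniqueness for parabolic equations. Let a subscript $\ell$ denote the projection on spherical harmonics of degree $\ell$. For $r\ge r_1$,

$$U_\ell''-\big(\tau^2+\ell(\ell+1)r^{-2}\big)U_\ell=(VU)_\ell.$$

The decaying solution of the homogeneous equation is

$$K_\ell(r)=e^{-\tau r}E_\ell(r),\qquad E_\ell(r)=\sum_{j=0}^\ell\frac1{j!\,(2\tau r)^j}\prod_{i=1}^j(\ell+i)(\ell+1-i).$$

We need three facts about it.

- $E_\ell$ is nonincreasing and tends to $1$.
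- If $\ell>n$, then $K_\ell/K_n$ is decreasing. Indeed, $K_\ell'K_n-K_\ell K_n'$ is increasing and tends to $0$.
- For $1\le n\le\tau$ and $r\ge1$,
$$\tfrac12e^{n^2/(4\tau r)}\le E_n(r)\le e^{n^2/(\tau r)}.\tag{3.3}$$

For the upper bound in (3.3), each factor $(n+i)(n+1-i)$ is at most $2n^2$. For the lower bound, each factor with $i\le n/2$ is at least $n^2/2$. Moreover $\sum_{j\le n/2}y^j/j!\ge e^y/2$ for $0\le y\le n/4$, by Markov's inequality for the Poisson distribution.

Integrating the equation for $U_\ell$ from infinity gives

$$\Big(\frac{U_\ell}{K_\ell}\Big)'=\frac{Z_\ell}{K_\ell},\qquad Z_\ell(r)=-\int_r^\infty\frac{K_\ell(t)}{K_\ell(r)}(VU)_\ell(t)\,dt.\tag{3.4}$$

Fix $1\le n\le\tau$ and put $S=\sup_{r\ge r_1}\|U(r)\|/K_n(r)$, which is finite by Step 1. Since $K_\ell(t)/K_\ell(r)\le e^{-\tau(t-r)}$ for $t\ge r$, the function $Z=\sum_\ell Z_\ell$ satisfies

$$\|Z(r)\|\le CS\tau^{-1}r^{-3}K_n(r).$$

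Now integrate (3.4) from $\infty$ to $r$ when $\ell\le n$, and from $r_1$ to $r$ when $\ell>n$. In both cases the second fact gives $K_\ell(r)/K_\ell(t)\le K_n(r)/K_n(t)$ for every $t$ in the range of integration. Minkowski's inequality yields

$$S\le\|U^\infty\|+\frac{\|U(r_1)\|}{K_n(r_1)}+\frac{CS}\tau,$$

with $C$ independent of $n$ and $\tau$. The last term is absorbed for large $\tau$. By (3.3), for $r\ge r_2:=8r_1$,

$$e^{\tau r}\|U(r)\|\le2e^{n^2/(8\tau r_1)}\|U^\infty\|+4e^{-n^2/(8\tau r_1)}e^{\tau r_1}\|U(r_1)\|.$$

Take $n=\lfloor\delta\tau\rfloor$, with $0<\delta<1$ so small that $c=\delta^2/(8r_1)$ satisfies $2c\le R-R_1$. Using (3.1) and (3.2) with $\eta=c/2$, we obtain

$$\|U(r)\|\le Ce^{-\tau(r-R+c/2)},\qquad r\ge r_2.\tag{3.5}$$

*Step 3: unique continuation.* Let $T=r_2-R+c/2$ and $\phi\in C_c^\infty(\{|x|>r_2\})$. By (3.5), the entire function

$$\tau\mapsto\int_0^Te^{\tau(T-t)}\langle w(t),\phi\rangle\,dt$$

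is bounded on the positive axis. It has exponential type and is bounded for $\operatorname{Re}\tau\le0$. By Phragmén–Lindelöf it is constant, and letting $\tau\to-\infty$ shows that it is zero.

Thus $w=0$ on $(-T,T)\times\{|x|>r_2\}$. Mollifications of $w$ in time are smooth solutions, so Tataru's theorem applies to them. It follows that $f_2=\partial_tw(0)$ vanishes for $|x|>r_2-T=R-c/2$. This contradicts the definition of $R$.

The last assertion follows because a compact convex set is the intersection of the closed balls containing it. ∎

### 3.2. Small-scale asymptotics of the operator $P$

For $W\in\mathcal V$ the transform $\hat W$ is continuous and rapidly decreasing. Put

$$I_W(e,t)=\int_0^\infty\lambda\hat W(\lambda e)e^{i\lambda t}\,d\lambda,\qquad e\in\mathbb S^2,\quad\operatorname{Im}t\ge0.$$

This function is continuous, and holomorphic in $\operatorname{Im}t>0$.

Let $\kappa=\kappa_{W,x_0}$ be the inverse Fourier transform of $b_W(x_0,\cdot)$. Transforming $W(x_0+t\xi)$ in $\xi$ and substituting $\lambda=1/t$ gives

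$$\kappa(z)=\frac{-i}{2(2\pi)^3}\int_0^\infty\lambda\hat W(-\lambda z)e^{-i\lambda x_0\cdot z}\,d\lambda.$$

So $\kappa$ is continuous away from $0$ and homogeneous of degree $-2$. Since $W$ is real,

$$\kappa(-z)=-\overline{\kappa(z)},\qquad I_W(e,x_0\cdot e)=2i(2\pi)^3\kappa(-e).\tag{3.6}$$

**Lemma 3.2.** *Let $\chi\in C_c^\infty$ with $\chi(x_0)=1$. Let $P$ have symbol $p\in S^{-1}$, with $p-\chi b_W\in S^{-5/4}$ on $\{|\xi|\ge1\}$. Let $\varphi=\partial^\beta\varphi_0$, where $\varphi_0\in C_c^\infty$ and $|\beta|=M\ge L+3$. Then*

$$q(z)=\int\kappa(x-z)\varphi(x)\,dx$$

*belongs to $\mathcal H_L\cap C^\infty$. For $0<\varepsilon\le1$,*

$$P^t\varphi^\varepsilon=\varepsilon\,(q+e_\varepsilon)^\varepsilon,\qquad\|e_\varepsilon\|_{\mathcal H_L}\le C\varepsilon^{1/4}.$$

*Proof.* We have $q(z)=(2\pi)^{-3}\int e^{-iz\cdot\xi}b_W(x_0,\xi)\hat\varphi(-\xi)\,d\xi$. By scaling, $e_\varepsilon$ is the same integral with $b_W(x_0,\xi)$ replaced by

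$$d_\varepsilon(z,\xi)=\varepsilon^{-1}(p-\chi b_W)(x_0+\varepsilon z,\xi/\varepsilon)+\big[(\chi b_W)(x_0+\varepsilon z,\xi)-(\chi b_W)(x_0,\xi)\big].$$

The bound $|\partial_y^\alpha\partial_\xi^\gamma(p-\chi b_W)|\le C|\xi|^{-5/4-|\gamma|}$ holds for all $\xi\ne0$, since it is trivial for $|\xi|\le1$. Therefore

$$|\partial_z^\alpha\partial_\xi^\gamma d_\varepsilon|\le C\varepsilon^{1/4}\langle z\rangle\big(|\xi|^{-1}+|\xi|^{-5/4}\big)|\xi|^{-|\gamma|}.$$

The function $\hat\varphi$ is Schwartz and vanishes to order $M$ at $0$. We may thus integrate by parts $M$ times in $\xi$, which gives

$$|\partial^\alpha e_\varepsilon|\le C_\alpha\varepsilon^{1/4}\langle z\rangle^{1-M},\qquad|\partial^\alpha q|\le C_\alpha\langle z\rangle^{-M}.$$

Since $M\ge L+3$, the lemma follows. ∎

### 3.3. Small-scale asymptotics of the random source

The following deterministic property is all that we need from a sample.

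**Definition 3.1.** Let $f\in H^{-2}\cap\mathcal E'$, and suppose that $\operatorname{supp}f\subset\{(x-x_0)\cdot\nu\le0\}$ for a unit vector $\nu$. We call $x_0$ a *rough boundary point* of $f$ if there are

- numbers $A,L\ge0$,
- sequences $\varepsilon_j\to0$ and $N_j\ge\varepsilon_j^A$,
- a point $z_0$ with $z_0\cdot\nu\le0$,

such that the functionals $F_j(q)=N_j^{-1}\langle f,q^{\varepsilon_j}\rangle$ on $\mathcal H_L$ satisfy:

(R1) $\|F_j\|=o(\varepsilon_j^{-1/4})$;

(R2) every $q\in\mathcal H_L\cap C^\infty$ with $F_j(q)\to0$ vanishes at $z_0$.

Condition (R2) forces $x_0\in\operatorname{supp}f$. It concerns all $q$ at once, and this is what makes the null set in Theorem 1.1 independent of the potentials.

**Proposition 3.3.** *An edge point $x_0$ of $\sigma$ is almost surely a rough boundary point of $f=\sigma(h+X)$.*

*Proof.* Let $\nu$ be an outer normal of a supporting plane at $x_0$. Since $f$ is real, it suffices to consider real $q$.

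*Step 1: choice of scales.* Put $N(\varepsilon)=\|\sigma1_{B(x_0,\varepsilon)}\|_*$, a bounded function of $\varepsilon$. By Lemma 2.1(b) and the definition of an edge point, $\varepsilon^{-A}N(\varepsilon)$ is unbounded for some $A>0$. Take near-maximisers of this function on $[\delta,\infty)$ as $\delta\to0$. We obtain $\varepsilon_j\le2^{-j}$ such that $N_j=N(\varepsilon_j)$ satisfies

$$N_j\ge\varepsilon_j^A,\qquad N(t\varepsilon_j)\le2t^AN_j\quad(t\ge1).$$

Let $L=A+2$ and $\Lambda(z)=\langle z\rangle^{-L}$. Summing over dyadic balls and using Lemma 2.1(a), (b), we get, for $t\ge1$,

$$\|\sigma\Lambda^{\varepsilon_j}\|_*\le CN_j,\qquad\|\sigma\Lambda^{\varepsilon_j}1_{\{|x-x_0|>t\varepsilon_j\}}\|_*\le Ct^{-2}N_j,\qquad\int\sigma\Lambda^{\varepsilon_j}\le C\varepsilon_j^{(3-m)/2}N_j.\tag{3.7}$$

*Step 2: proof of* (R1). Put $Y_j(q)=N_j^{-1}X(\sigma q^{\varepsilon_j})$. Since $|q|\le C\|q\|_{\mathcal H_L}\Lambda$, the last bound in (3.7) shows that the deterministic functional $F_j-Y_j$ tends to zero in norm.

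An orthonormal basis $(e_i)$ of $\mathcal H_L$ satisfies $\sum_ie_i(z)^2\le C\Lambda(z)^2$, because the sum is the squared norm of evaluation at $z$. By Cauchy–Schwarz and the formulas for $\|\cdot\|_*$,

$$\sum_i\|\sigma e_i^{\varepsilon_j}\|_*^2\le C\|\sigma\Lambda^{\varepsilon_j}\|_*^2\le CN_j^2.$$

Lemma 2.1(d) now gives

$$\mathbb E\|F_j\|^2\le C.\tag{3.8}$$

Hence $\sum_j\varepsilon_j^{1/4}\|F_j\|^2<\infty$ almost surely, which implies (R1).

*Step 3: a law of large numbers.* Fix $q$. By (3.7), the functions $N_j^{-1}\sigma q^{\varepsilon_j}$ are bounded in $\|\cdot\|_*$ and tend to zero in $L^1$. They therefore tend to zero weakly in $\dot H^{-m/2}$. So $Y_j(q)\to0$ weakly in $L^2(\Omega)$.

Let $(q_n)$ be dense in $\mathcal H_L$. After passing to a subsequence of the scales, we may assume that:

- $\mathbb E\,Y_j(q)^2\to Q(q)$ for all $q$, where $Q$ is a continuous quadratic form;
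- $|\mathbb E\,Y_j(q_n)Y_l(q_n)|\le2^{-j}$ whenever $n,l<j$.

For centred jointly Gaussian variables, $\operatorname{Cov}(Y^2,Z^2)=2(\mathbb E\,YZ)^2$. So $J^{-1}\sum_{j\le J}Y_j(q_n)^2$ has variance $O(1/J)$. Apply Borel–Cantelli along the squares $J=i^2$, and use monotonicity of the sums between them. We find that, almost surely, for all $n$,

$$\frac1J\sum_{j\le J}F_j(q_n)^2\to Q(q_n).\tag{3.9}$$

By (3.8) and Fatou's lemma, $J^{-1}\sum_{j\le J}\|F_j\|^2$ is almost surely bounded along some sequence of values of $J$. Along that sequence, (3.9) extends by density to all of $\mathcal H_L$. Thus, on one event of probability one,

$$F_j(q)\to0\ \Longrightarrow\ Q(q)=0\qquad\text{for every }q\in\mathcal H_L.\tag{3.10}$$

*Step 4: proof of* (R2). Suppose that $Q(q)=0$. By (3.7), the part of $\sigma q^{\varepsilon_j}$ outside $B(x_0,r_0)$ has norm $o(N_j)$. The two bounds in Lemma 2.1(d) then give

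$$\|\sigma q^{\varepsilon_j}\|_*=o(N_j).$$

We claim that the smooth functions $q$ with $Q(q)=0$ have a common zero $z_0$ in $B^-=\{|z|\le1,\ z\cdot\nu\le0\}$. If not, compactness gives finitely many such functions $g_i$ with $\sum g_i^2\ge1$ on $B^-$. Let $0\le\chi\in C_c^\infty$ equal $1$ on the unit ball. Since $\sigma$ vanishes where $(x-x_0)\cdot\nu>0$,

$$\sigma1_{B(x_0,\varepsilon_j)}\le\sum_i(\chi g_i)^{\varepsilon_j}\,\sigma g_i^{\varepsilon_j}.$$

Lemma 2.1(a), (c) gives $N_j\le C\sum_i\|\sigma g_i^{\varepsilon_j}\|_*=o(N_j)$, a contradiction. The claim and (3.10) prove (R2). ∎

## 4. The recovery of the potential and the source

### 4.1. Main recovery results

The first result involves no randomness.

**Theorem 4.1.** *Let $f_1\in H^{-2}\cap\mathcal E'$. Suppose that the closure of its set of rough boundary points contains a connected set with more than one point. If $V_1,V_2\in\mathcal V$, $f_2\in\mathcal E'$, and $(V_1,f_1)$ and $(V_2,f_2)$ have the same data, then $V_1=V_2$ and $f_1=f_2$.*

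For example, let $f_1$ be a compactly supported finite measure. An atom $x_0$ on the boundary of the convex hull of its support is a rough boundary point. Indeed, with $N_j=1$ and $A=L=0$ we have $F_j(q)\to f_1(\{x_0\})q(0)$. So Theorem 4.1 applies whenever such atoms are dense in an arc.

For white noise the potential can be computed explicitly. Let $\zeta$ be as in the proof of Lemma 2.4. Define the back-projection $f^\sharp$ of the data by

$$\widehat{f^\sharp}(\xi)=4\pi\zeta(\xi)\,u^\infty_{V,f}(\xi/|\xi|,|\xi|).$$

**Theorem 4.2.** *Let $V\in\mathcal V$ and let $D$ be a bounded $C^1$ domain. Let $f=\sigma X$, where $X$ is white noise and $\sigma$ is continuous and positive on $\overline D$ and zero elsewhere. Fix $x_0\in\partial D$ with outer normal $\nu$, and put $\varepsilon_j=2^{-j}$.*

*Let $\varphi$ and $\phi$ be fifth-order derivatives of real test functions supported in $\{z\cdot\nu>0\}$ and $\{z\cdot\nu<0\}$ respectively, with $\|\phi\|_{L^2}=1$. Then almost surely*

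$$\lim_{J\to\infty}\frac{\sum_{j\le J}\varepsilon_j^{-4}\langle f^\sharp,\varphi^{\varepsilon_j}\rangle\langle f^\sharp,\phi^{\varepsilon_j}\rangle}{\sum_{j\le J}\varepsilon_j^{-3}\langle f^\sharp,\phi^{\varepsilon_j}\rangle^2}=\iint\kappa_{V,x_0}(x-z)\varphi(x)\phi(z)\,dx\,dz.\tag{4.1}$$

*These limits determine $I_V(e,t)$ for every plane $\{x\cdot e=t\}$ that meets $D$, and*

$$V(x)=\frac{-i}{(2\pi)^3}\int_{\mathbb S^2}\partial_tI_V(e,x\cdot e)\,de.\tag{4.2}$$

For $x\in D$, formula (4.2) uses only these planes. For other $x$, the required values of $I_V(e,\cdot)$ follow by analytic continuation in $t$. The domain can also be read from the data. By (2.2) and ellipticity, $f^\sharp$ and $f$ have the same singular support, which is almost surely $\overline D$.

### 4.2. Proofs of the main theorems

*Proof of Theorem 4.1.* Put $W=V_1-V_2$. Let $x_0$ be a rough boundary point of $f_1$, with the data of Definition 3.1. Fix an integer $M\ge\max(A,L+3)$. Let $\varphi=\partial^\beta\varphi_0$, where $|\beta|=M$ and $\varphi_0\in C_c^\infty(\{z\cdot\nu>0\})$.

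By Proposition 3.1, both sources vanish in the half-space $\{(x-x_0)\cdot\nu>0\}$. Hence

$$\langle f_2-f_1,\varphi^\varepsilon\rangle=0.$$

A smooth function paired with $\varphi^\varepsilon$ gives $O(\varepsilon^{M+3})$. Lemmas 2.4 and 3.2 therefore yield

$$0=\varepsilon_jN_jF_j(q+e_{\varepsilon_j})+O(\varepsilon_j^{M+3}).$$

Since $N_j\ge\varepsilon_j^A$ and $M\ge A$, it follows that $F_j(q+e_{\varepsilon_j})\to0$. By (R1) we also have $F_j(e_{\varepsilon_j})\to0$. So $F_j(q)\to0$, and (R2) gives

$$\int\kappa_{W,x_0}(x-z_0)\,\partial^\beta\varphi_0(x)\,dx=0.$$

This holds for all such $\beta$ and $\varphi_0$. Thus $\kappa=\kappa_{W,x_0}$ is a polynomial on $\{z\cdot\nu>-z_0\cdot\nu\}$. As $\kappa$ is homogeneous of degree $-2$, it vanishes on that set, and hence on all of $\{z\cdot\nu>0\}$. By (3.6) and continuity,

$$I_W(e,x_0\cdot e)=0\quad\text{for all }e\in\mathbb S^2.\tag{4.3}$$

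By continuity in $x_0$, (4.3) holds on a connected set containing two distinct points $x_1,x_2$. Let $e\cdot(x_1-x_2)\ne0$. Then $I_W(e,\cdot)$ vanishes on a real interval. It is holomorphic in the upper half-plane and continuous up to the boundary, so it vanishes identically. Therefore $\hat W(\lambda e)=0$ for all $\lambda>0$. Such directions $e$ are dense, and so $W=0$.

Finally, the pairs $(V_1,0)$ and $(V_1,f_2-f_1)$ have the same data. By Proposition 3.1, the support of $f_2-f_1$ lies in every closed ball. Hence $f_2=f_1$. ∎

*Proof of Theorem 1.1.* Choose a countable dense subset of the set of edge points. By Proposition 3.3, there is an event $\Omega_0$ of probability one on which each of these points is a rough boundary point of $f(\omega)$. No potential enters the definition of $\Omega_0$. By (E), Theorem 4.1 applies to $f_1=f(\omega)$ for every $\omega\in\Omega_0$. ∎

*Proof of Theorem 4.2.* Take $L=2$, $M=5$ and $F_j(g)=\varepsilon_j^{-3/2}\langle f,g^{\varepsilon_j}\rangle$. As in Step 2 of Proposition 3.3, $\mathbb E\|F_j\|^2\le C$, so (R1) holds almost surely.

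By (2.2), $f^\sharp-f-B_Vf$ is smooth. For large $j$, the support of $\varphi^{\varepsilon_j}$ misses $\overline D$. Lemma 3.2, applied with $P=B_V$ and $W=V$, gives

$$\langle f^\sharp,\varphi^{\varepsilon_j}\rangle=\varepsilon_j^{5/2}\big(F_j(q)+o(1)\big),\qquad\langle f^\sharp,\phi^{\varepsilon_j}\rangle=\varepsilon_j^{3/2}\big(F_j(\phi)+o(1)\big),$$

where $q(z)=\int\kappa_{V,x_0}(x-z)\varphi(x)\,dx$.

For real $g\in\mathcal H_2\cap L^1$, the white noise isometry gives

$$\mathbb E\,F_j(g)^2\to\sigma(x_0)^2\int_{z\cdot\nu<0}g^2,\qquad|\mathbb E\,F_j(g)F_l(g)|\le C2^{-3|j-l|/2}.$$

The argument for (3.9) shows that the Cesàro means of $F_j(g)^2$ converge almost surely to the first limit. By polarisation, the numerator in (4.1) divided by $J$ tends to $\sigma(x_0)^2\int q\phi$. The denominator divided by $J$ tends to $\sigma(x_0)^2$. The $o(1)$ errors do not contribute, by Cauchy–Schwarz. This proves (4.1).

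Countably many choices of $\varphi$ and $\phi$ determine all tenth-order derivatives of $\kappa_{V,x_0}$ on $\{z\cdot\nu>0\}$. They therefore determine $\kappa_{V,x_0}$ there, by Euler's identity for homogeneous functions. By (3.6) we obtain $I_V(e,x_0\cdot e)$ for all $e$. We do this for a countable dense set of points $x_0$, and extend to all of $\partial D$ by continuity. Every plane that meets $D$ also meets $\partial D$, so $I_V$ is known on all such planes. Formula (4.2) is Fourier inversion in polar coordinates. ∎

## References

[1] S. Agmon, Spectral properties of Schrödinger operators and scattering theory, *Ann. Scuola Norm. Sup. Pisa* (4) 2 (1975), 151–218.

[2] G. S. Alberti, S. Sanna and M. Santacesaria, Inverse problems with a single random experiment, arXiv:2612.13517.

[4] E. Blåsten, Nonradiating sources and transmission eigenfunctions vanish at corners and edges, *SIAM J. Math. Anal.* 50 (2018), 6255–6270.

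[5] P. Caro, T. Helin and M. Lassas, Inverse scattering for a random potential, *Anal. Appl.* 17 (2019), 513–567.

[6] L. Chen, Y. Jiang, H. Liu, C. W. K. Lo and L. Tao, Determining evolutionary equations from a single passive boundary observation, arXiv:2505.08473.

[7] L. Chen, Y. Jiang, H. Liu, L. Tao and S. Zheng, Recovering evolution equations from a single finite-time passive boundary observation, arXiv:2612.41718.

[8] A. Feizmohammadi, Reconstruction of 1-D evolution equations and their initial data from one passive measurement, arXiv:2501.10590.

[9] A. Feizmohammadi and K. Krupchyk, Inverse spectral problems with sparse data and applications to passive imaging on manifolds, arXiv:2507.22723.

[10] T. Helin, M. Lassas, L. Oksanen and T. Saksala, Correlation based passive imaging with a white noise source, *J. Math. Pures Appl.* 116 (2018), 132–160.

[11] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.

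[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[13] A. Katchalov, Y. Kurylev and M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.

[14] Y. Kian and H. Liu, Uniqueness and stability in determining the wave equation from a single passive boundary measurement, arXiv:2507.10012.

[15] Y. Kian and G. Uhlmann, Determination of the sound speed and an initial source in photoacoustic tomography, *Trans. Amer. Math. Soc.* 378 (2025).

[16] C. Knox and A. Moradifam, Determining both the source of a wave and its speed in a medium from boundary measurements, *Inverse Problems* 36 (2020), 025002.

[18] M. Lassas, L. Päivärinta and E. Saksman, Inverse scattering problem for a two dimensional random potential, *Comm. Math. Phys.* 279 (2008), 669–703.

[19] J. Li, H. Liu and S. Ma, Determining a random Schrödinger equation with unknown source and potential, *SIAM J. Math. Anal.* 51 (2019), 3465–3491.

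[20] J. Li, H. Liu and S. Ma, Determining a random Schrödinger operator: both potential and source are random, *Comm. Math. Phys.* 381 (2021), 527–556.

[21] H. Liu and S. Ma, Inverse problem for a random Schrödinger equation with unknown source and potential, arXiv:2005.04984.

[22] H. Liu and G. Uhlmann, Determining both sound speed and internal source in thermo- and photo-acoustic tomography, *Inverse Problems* 31 (2015), 105005.

[23] B. Müller and T. Hohage, Uniqueness in passive imaging from two-surface covariance measurements, arXiv:2612.04202.

[24] F. Natterer, *The Mathematics of Computerized Tomography*, Teubner and Wiley, 1986.

[25] A. Sá Barreto, A support theorem for the radiation fields on asymptotically Euclidean manifolds, arXiv:0709.3650.

[26] D. Tataru, Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem, *Comm. Partial Differential Equations* 20 (1995), 855–884.

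[27] H. K. Tuy, An inversion formula for cone-beam reconstruction, *SIAM J. Appl. Math.* 43 (1983), 546–552.
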